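\documentclass[10pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\what}[1]{\widehat{#1}}
\newcommand{\fal}{\mathrm{A}}
\newcommand{\pfal}{\mathrm{A}^p}
\newcommand{\mat}{\mathrm{M}}
\newcommand{\smat}{\mathrm{S}}
\newcommand{\trig}{\mathrm{Trig}}
\newcommand{\trace}{\operatorname{Tr}}
\newcommand{\fC}{\mathcal{C}}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}

\begin{document}

\title[Isomorphisms of $p$-Fourier algebras]
{Isometric isomorphisms of $p$-Fourier algebras on compact groups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $G$ and $H$ be compact groups and $1\leq p\leq\infty$, $p\not=2$.
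Lee, Samei and Spronk proved that the $p$-Fourier algebras $\pfal(G)$ and
$\pfal(H)$ are isometrically isomorphic exactly when $G\cong H$, and that the
same holds in the presence of weights depending on dimension.  We give an
elementary proof, which is the same for all such $p$.  It uses neither the
classification of the isometries of the Schatten classes nor Walter's theorem,
and it recovers the compact case of the latter.  We also see that the theorem
extends to all symmetric weights, and that it fails for $p=2$.
\end{abstract}

\maketitle

\subsection{Introduction and plan}
A theorem of Walter (\cite{walter}) says that the Fourier algebra $\fal(G)$,
as a Banach algebra, determines the group $G$.  For compact $G$, Lee, Samei and
Spronk (\cite{leess}) placed $\fal(G)$ in a scale of Banach function algebras
$\pfal(G,\omega)$, $1\leq p\leq\infty$, with norms
\[
\norm{u}_{\pfal(G,\omega)}
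=\sum_{\pi\in\what{G}}\omega(\pi)\,d_\pi^{1+\frac{1}{p'}}\norm{\hat{u}(\pi)}_p.
\]
Here $\omega$ is a weight, $\norm{\cdot}_p$ is the Schatten norm and $p'$ is
conjugate to $p$.  With $\omega\equiv1$, the case $p=1$ is $\fal(G)$ and the case
$p=2$ is the algebra $\fal_\Delta(G)$ of \cite{forrestss}.  Our subject is the
isomorphism theorem announced in the abstract of \cite{leess} and proved there as
Theorem 1.10: if $p\not=2$ and $\omega_\theta(\pi)=\theta(\log d_\pi)$ for a
non-decreasing weight $\theta$ on $[0,\infty)$, then
\[
\pfal(G,\omega_\theta)\cong\pfal(H,\omega_\theta)\text{ isometrically}
\quad\text{if and only if}\quad G\cong H.
\]

The proof in \cite{leess}, the only one we know for general $p$, is a reduction to
several substantial theorems.  The extreme points of the Schatten balls are
identified, using McCarthy's uniform convexity theorem (\cite{mccarthy}) when
$1<p<\infty$.  The isometries of the Schatten classes are then taken from Kadison,
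Marcus and Arazy (\cite{kadison,marcus,arazy}), according to the value of $p$.  This
produces an isometric isomorphism of Fourier algebras, to which Walter's theorem
applies.  There are other routes to these ingredients.  Sherman (\cite{sherman})
describes the isometries by way of the equality case of Clarkson's inequality, and
Walter's theorem has been reproved and strengthened in \cite{pham,kuznetsovar}.

We need none of these results.  An average over the unit ball shows that an isometry
for $\norm{\cdot}_p$ is unitary for the Hilbert--Schmidt inner product, and this one
fact is used twice.  First, it makes an isometric isomorphism of the algebras preserve
the $L^2$-norm, hence the uniform norm, so that it is induced by a homeomorphism of
the groups.  Second, it allows $p$ to be exchanged with $p'$, so that we may suppose
$p<2$.  Then $\trace X^2$ and $\trace X^3$ are non-zero multiples of Taylor coefficients
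of $\norm{I+zX}_p^p$.  These two traces determine $XYZ+ZYX$, and a few lines of group
theory complete the proof.

Much of this has antecedents.  The matching of matrix blocks by connected sets of
extreme points is from \cite{leess}; we only remove the need to know what those points
are.  The invariant ellipsoid of a finite-dimensional norm is classical.  Reading
moments from $\norm{1+zf}_p^p$ is the method of Forelli, Plotkin and Rudin (see
\cite{forelli,rudin}), which de la Salle (\cite{delasalle}) carried to noncommutative
$L^p$-spaces.  The recovery of a finite group from traces of products of length at most
three belongs to the theory of the group determinant
(\cite{formaneks,hoehnkej,mansfield}).  The passage from a Jordan map to the group law
through linear independence of point masses is as in \cite{walter}.  Lemma
\ref{lem:group} is a special case of Scott's theorem on half-homomorphisms
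(\cite{scott}).  Our stronger hypothesis permits a short direct proof, whose last step
is a device of Hua (\cite{hua}).

The whole proof is in Section \ref{sec:iso}.  Section \ref{sec:further} contains
complements on which it does not depend.  There we treat symmetric weights, answer
Question (b) of \cite[\S 5.2]{leess} with a counterexample for $p=2$, and shorten the
proof that $\pfal(G,\omega)$ is a completely contractive Banach algebra.  A table in the
last section compares the two proofs of the isomorphism theorem.

\subsection{Fourier series and weights}
We write $\smat^p_d$ for the space $\mat_d$ of $d\times d$ complex matrices with the norm
$\norm{X}_p=(\trace (X^*X)^{p/2})^{1/p}$, or the operator norm if $p=\infty$.  This norm
is unchanged by transposition and by multiplication by unitaries, and its dual under
either of the pairings $\trace(XY)$ or $\trace(XY^*)$ is $\norm{\cdot}_{p'}$.

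Let $G$ be a compact group with normalized Haar measure, and $\what{G}$ a set of
representatives of its irreducible unitary representations.  For $\pi$ in $\what{G}$, of
dimension $d_\pi$, put
\[
u^\pi_A=\trace(A\pi(\cdot))\quad\text{and}\quad\trig_\pi=\{u^\pi_A:A\in\mat_{d_\pi}\}.
\]
By the Peter--Weyl theorem, the sum $\trig(G)$ of the spaces $\trig_\pi$ is a uniformly
dense subalgebra of $\fC(G)$.  By the Schur relations, these spaces are mutually
orthogonal in $L^2(G)$ and
\begin{equation}\label{eq:ltwo}
\norm{u^\pi_A}_{L^2}=d_\pi^{-1/2}\norm{A}_2.
\end{equation}

A {\it weight} is a function $\omega:\what{G}\to(0,\infty)$ with $\inf\omega>0$ such that
$\omega(\sigma)\leq\omega(\pi)\omega(\pi')$ for each irreducible constituent $\sigma$ of
$\pi\otimes\pi'$.  An example is $\omega_\theta(\pi)=\theta(\log d_\pi)$, where
$\theta:[0,\infty)\to(0,\infty)$ is non-decreasing and
$\theta(x+y)\leq\theta(x)\theta(y)$.  The Fourier coefficient of $u^\pi_A$ at $\pi$ is
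$A/d_\pi$, so $\pfal(G,\omega)$ is the $\ell^1$-direct sum of the spaces $\trig_\pi$
under the norms
\begin{equation}\label{eq:block}
\norm{u^\pi_A}_{\pfal(G,\omega)}=\omega(\pi)\,d_\pi^{1/p'}\norm{A}_p.
\end{equation}
Since $|u^\pi_A(s)|\leq d_\pi^{1/p'}\norm{A}_p$, this space embeds continuously in
$\fC(G)$.

\section{Isometric isomorphisms}\label{sec:iso}

\subsection{Isometries of $\smat^p_d$}
The following is all that we need to know about the Schatten classes.

\begin{lemma}\label{lem:matrix}
Let $1\leq p\leq\infty$ and let $T:\smat^p_d\to\smat^p_d$ be a linear isometry.

{\bf (i)} The map $T$ also preserves $\norm{\cdot}_2$ and $\norm{\cdot}_{p'}$.

{\bf (ii)} If $p\not=2$ and $T(I)=I$, then for all $X,Y,Z$ in $\mat_d$ we have
\[
T(XYZ+ZYX)=T(X)T(Y)T(Z)+T(Z)T(Y)T(X).
\]
\end{lemma}

\begin{proof}
(i) Let $\langle X,Y\rangle=\trace(XY^*)$ and let $\mu$ be normalized Lebesgue measure on
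the unit ball of $\smat^p_d$.  A linear isometry maps this ball onto itself, and so
preserves $\mu$.  This applies to sign changes and permutations of rows or of columns.
Hence the entries $Y\mapsto Y_{ij}$ are orthogonal in $L^2(\mu)$ and have a common norm
$c>0$, that is
\[
\int|\langle X,Y\rangle|^2\,d\mu(Y)=c^2\norm{X}_2^2.
\]
Replacing $Y$ by $T(Y)$ in the integrand gives $\norm{T^*(X)}_2=\norm{X}_2$.  Thus $T$ is
unitary, and
\[
\norm{T(X)}_{p'}=\sup_{\norm{Y}_p\leq1}|\langle T(X),T(Y)\rangle|
=\sup_{\norm{Y}_p\leq1}|\langle X,Y\rangle|=\norm{X}_{p'}.
\]

(ii) By (i) we may suppose that $1\leq p<2$.  For small complex $z$ the binomial series
gives
\[
\norm{I+zX}_p^p
=\sum_{n=0}^\infty\binom{p/2}{n}\trace\bigl[(zX+\bar{z}X^*+z\bar{z}X^*X)^n\bigr].
\]
When multiplied out, this is a power series in $z$ and $\bar{z}$ which converges
absolutely near $0$, so its coefficients are determined by its sum.  The coefficient of
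$z^n\bar{z}^0$ is $\binom{p/2}{n}\trace(X^n)$, and $\binom{p/2}{n}\not=0$ because
$0<p/2<1$.  As $\norm{I+zT(X)}_p=\norm{I+zX}_p$, we find that
$\trace(T(X)^n)=\trace(X^n)$.  Replace $X$ by $X+tY$ and compare coefficients of $t$ to
get
\[
\trace\bigl(T(X)^{n-1}T(Y)\bigr)=\trace(X^{n-1}Y).
\]
The cases $n=3$ and $n=2$, in turn, yield
\[
\trace\bigl(T(X)^2T(Y)\bigr)=\trace(X^2Y)=\trace\bigl(T(X^2)T(Y)\bigr).
\]
Since $T$ is onto, $T(X^2)=T(X)^2$.  By polarization $T$ preserves $X\circ Y=XY+YX$, and
hence also
\[
(X\circ Y)\circ Z+X\circ(Y\circ Z)-(X\circ Z)\circ Y=2(XYZ+ZYX). \qedhere
\]
\end{proof}

\subsection{Triple products in groups}
Let us see what such an identity means for a map between groups.

\begin{lemma}\label{lem:group}
Let $\varphi:H\to G$ be an injective map between groups with $\varphi(e)=e$ and
\begin{equation}\label{eq:triple}
\{\varphi(rst),\varphi(tsr)\}
=\{\varphi(r)\varphi(s)\varphi(t),\varphi(t)\varphi(s)\varphi(r)\}
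\quad\text{for }r,s,t\text{ in }H.
\end{equation}
Then $\varphi$ is a homomorphism or an anti-homomorphism.
\end{lemma}

\begin{proof}
The case $r=e$ of (\ref{eq:triple}) reads
\begin{equation}\label{eq:double}
\{\varphi(st),\varphi(ts)\}=\{\varphi(s)\varphi(t),\varphi(t)\varphi(s)\}.
\end{equation}
Consider the sets
\begin{align*}
K&=\{g\in H:\varphi(gt)=\varphi(g)\varphi(t)\text{ for all }t\text{ in }H\}, \\
K'&=\{g\in H:\varphi(gt)=\varphi(t)\varphi(g)\text{ for all }t\text{ in }H\}.
\end{align*}
Clearly $K$ contains $e$ and is closed under products.  If $g\in K$ then
$\varphi(g^{-1}t)=\varphi(g)^{-1}\varphi(t)$ for all $t$, in particular for $t=e$, so
$g^{-1}\in K$.  Thus $K$ is a subgroup.  Reversing the multiplication of $G$ preserves
the hypothesis and exchanges $K$ with $K'$, so $K'$ is a subgroup too.  No group is the
union of two proper subgroups, so it suffices to show that each $g$ in $H$ lies in
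$K\cup K'$.

If $g$ is central, then $g\in K$ by (\ref{eq:double}).  Otherwise choose $s$ which does
not commute with $g$ and put $r=gs^{-1}$, so that $g=rs\not=sr$.  By (\ref{eq:double}),
after reversing the multiplication of $G$ if necessary, we have
$\varphi(rs)=\varphi(r)\varphi(s)$ and $\varphi(sr)=\varphi(s)\varphi(r)$.  For any $t$,
(\ref{eq:triple}) and (\ref{eq:double}) now give, respectively,
\[
\varphi(gt)\in\{\varphi(g)\varphi(t),\varphi(t)\varphi(sr)\}
\quad\text{and}\quad
\varphi(gt)\in\{\varphi(g)\varphi(t),\varphi(t)\varphi(rs)\}.
\]
As $\varphi(sr)\not=\varphi(rs)$, we must have $\varphi(gt)=\varphi(g)\varphi(t)$.  Hence
$g\in K$.
\end{proof}

\subsection{The isomorphism theorem}
We can now prove \cite[Thm.\ 1.10]{leess}, together with the description of the
isomorphisms.

\begin{theorem}\label{theo:main}
Let $G$ and $H$ be compact groups, $1\leq p\leq\infty$ with $p\not=2$, and $\theta$ a
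non-decreasing weight on $[0,\infty)$.  The isometric algebra isomorphisms
$\Phi:\pfal(G,\omega_\theta)\to\pfal(H,\omega_\theta)$ are exactly the maps
\[
\Phi u=u(s_0\varphi(\cdot))
\]
where $s_0\in G$ and $\varphi:H\to G$ is a topological isomorphism or anti-isomorphism.
In particular, such a $\Phi$ exists if and only if $G\cong H$ as topological groups.
\end{theorem}

\begin{proof}
Let $\Phi$ be an isometric algebra isomorphism.

First, we show that {\it $\Phi$ matches the blocks}.  The extreme points of the unit ball
of an $\ell^1$-direct sum are those of the unit balls of its summands.  Fix $\pi$ in
$\what{G}$, let $u^\pi_B$ be any extreme point of the unit ball of $\trig_\pi$, and put
\[
O=\{u^\pi_{UBV}:U,V\text{ unitary}\}.
\]
This is a connected set of extreme points.  It spans $\trig_\pi$, since the matrices
$UBV$ span a non-zero two-sided ideal of $\mat_{d_\pi}$.  The connected set $\Phi(O)$
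consists of extreme points, so it lies in the union of the unit spheres of the spaces
$\trig_\sigma$, $\sigma\in\what{H}$.  These spheres are at distance $2$ from one another,
so $\Phi(\trig_\pi)\subseteq\trig_\sigma$ for a single $\sigma$.  The same reasoning
applies to $\Phi^{-1}$.  Hence $\pi\mapsto\sigma$ is a bijection from $\what{G}$ to
$\what{H}$, and $\Phi(\trig_\pi)=\trig_\sigma$.  In particular $d_\pi=d_\sigma$, so
$\omega_\theta(\pi)=\omega_\theta(\sigma)$, and by (\ref{eq:block})
\begin{equation}\label{eq:tpi}
\Phi(u^\pi_A)=u^\sigma_{T_\pi(A)}\quad\text{for a linear isometry }T_\pi
\text{ of }\smat^p_{d_\pi}.
\end{equation}

Second, we show that {\it $\Phi$ is induced by a homeomorphism}.  By Lemma
\ref{lem:matrix} (i), (\ref{eq:ltwo}) and the orthogonality of the blocks, the bijection
$\Phi:\trig(G)\to\trig(H)$ preserves the $L^2$-norm.  Haar measure has full support, so
for $u$ in $\trig(G)$ we have
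\[
\sup_H|\Phi u|=\lim_{n\to\infty}\norm{(\Phi u)^n}_{L^2}^{1/n}
=\lim_{n\to\infty}\norm{u^n}_{L^2}^{1/n}=\sup_G|u|.
\]
Thus this bijection extends to an algebra isomorphism $\fC(G)\to\fC(H)$.  The characters
of these algebras are the point evaluations, so the extension is $u\mapsto u\circ\psi$
for a homeomorphism $\psi:H\to G$.  By density of $\trig(G)$ we have $\Phi u=u\circ\psi$
on all of $\pfal(G,\omega_\theta)$.  Put $s_0=\psi(e)$ and
$\varphi=s_0^{-1}\psi(\cdot)$, so that $\varphi(e)=e$.

Third, we show that {\it $\varphi$ satisfies} (\ref{eq:triple}).  Evaluated at $s$ in
$H$, (\ref{eq:tpi}) says that
\[
\trace\bigl(A\,\pi(s_0)\pi(\varphi(s))\bigr)=\trace\bigl(T_\pi(A)\sigma(s)\bigr)
\quad\text{for all }A.
\]
Let $T_\pi'$ be the adjoint of $T_\pi$ for the pairing $\trace(AX)$.  Then
$J=\pi(s_0)^{-1}T_\pi'(\cdot)$ is a linear isometry of $\smat^{p'}_{d_\pi}$ with
$J(\sigma(s))=\pi(\varphi(s))$ for all $s$, and in particular $J(I)=I$.  Since
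$p'\not=2$, we may apply Lemma \ref{lem:matrix} (ii) to $J$ and the matrices
$\sigma(r),\sigma(s),\sigma(t)$, obtaining
\[
\pi(\varphi(rst))+\pi(\varphi(tsr))
=\pi(\varphi(r)\varphi(s)\varphi(t))+\pi(\varphi(t)\varphi(s)\varphi(r)).
\]
This holds for every $\pi$ in $\what{G}$.  Hence the measures
\[
\delta_{\varphi(rst)}+\delta_{\varphi(tsr)}\quad\text{and}\quad
\delta_{\varphi(r)\varphi(s)\varphi(t)}+\delta_{\varphi(t)\varphi(s)\varphi(r)}
\]
agree on $\trig(G)$, and so are equal.  Equality of their supports is (\ref{eq:triple}).
By Lemma \ref{lem:group}, the homeomorphism $\varphi$ is an isomorphism or an
anti-isomorphism.  In the latter case $s\mapsto\varphi(s^{-1})$ is an isomorphism, so
$G\cong H$ in either case.

Conversely, let $s_0$ and $\varphi$ be given.  The multiplicative map
$u\mapsto u(s_0\varphi(\cdot))$ takes $u^\pi_A$ to $u^\sigma_C$, where
$\sigma=\pi\circ\varphi$ and $C=A\pi(s_0)$ if $\varphi$ is an isomorphism, and $\sigma$
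and $C$ are the transposes of these if it is an anti-isomorphism.  As $\pi$ runs through
$\what{G}$, $\sigma$ runs through $\what{H}$ up to equivalence, so the map is a
surjective isometry by (\ref{eq:block}).
\end{proof}

\section{Further properties of $\pfal(G,\omega)$}\label{sec:further}

\subsection{Symmetric weights}
A weight $\omega$ is {\it symmetric} if $\omega(\bar{\pi})=\omega(\pi)$ for each $\pi$.
With one more observation, the proof above covers all such weights.

\begin{proposition}\label{prop:symmetric}
Let $p\not=2$, and let $\omega$ and $\omega'$ be symmetric weights on $\what{G}$ and
$\what{H}$.  Every isometric algebra isomorphism
$\Phi:\pfal(G,\omega)\to\pfal(H,\omega')$ has the form given in Theorem \ref{theo:main}.
\end{proposition}

\begin{proof}
The blocks are matched as before, but $T_\pi$ in (\ref{eq:tpi}) is now
$c_\pi=\omega(\pi)/\omega'(\sigma)$ times an isometry.  We need only see that $c_\pi=1$.
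By Lemma \ref{lem:matrix} (i), $\Phi$ multiplies the $L^2$-norm on $\trig_\pi$ by
$c_\pi$.  Since $\Phi1=1$, the trivial representations are matched, so $\Phi$ preserves
the Haar integral on $\trig(G)$, and hence the form $\int uv$.  This form pairs
$\trig_\pi$ only with $\trig_{\bar{\pi}}$.  Thus $\bar{\pi}$ is matched with
$\bar{\sigma}$, and $c_{\bar{\pi}}=c_\pi$ by symmetry.  For $u$ in $\trig_\pi$, the
Cauchy--Schwarz inequality gives
\[
\norm{u}_{L^2}^2=\int_H\Phi(u)\Phi(\bar{u})\leq c_\pi^2\norm{u}_{L^2}^2.
\]
So $c_\pi\geq1$, and the same argument for $\Phi^{-1}$ gives $c_\pi\leq1$.
\end{proof}

\subsection{The case $p=2$}
It is asked in \cite[\S 5.2 (b)]{leess} whether $\fal^2(G)$ determines $G$.  It does not.
This may be compared with the result of Johnson and Sehgal (\cite{johnsons}) that the
$1$- and $2$-characters do not determine a finite group.

\begin{example}\label{ex:two}
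By (\ref{eq:ltwo}) and (\ref{eq:block}), if $P_\pi$ is the orthogonal projection of
$L^2(G)$ onto $\trig_\pi$, then
\[
\norm{u}_{\fal^2(G,\omega_\theta)}
=\sum_{\pi\in\what{G}}\omega_\theta(\pi)\,d_\pi\norm{P_\pi u}_{L^2}.
\]
Let $D$ and $Q$ be the dihedral and quaternion groups of order $8$, with their
abelianization maps $q_D$ and $q_Q$ onto $\mathbb{Z}_2\times\mathbb{Z}_2$.  Each group has
four characters of degree one and a single irreducible representation of degree two.
The block of the latter is the orthogonal complement of the four characters.  Choose any
bijection $\psi:Q\to D$ with $q_D\circ\psi=q_Q$.  Then $u\mapsto u\circ\psi$ is
multiplicative, is unitary for the $L^2$-norms, and takes the four characters of $D$ to
those of $Q$.  Hence it matches the remaining blocks as well.  It is thus an isometric
isomorphism $\fal^2(D,\omega_\theta)\to\fal^2(Q,\omega_\theta)$ for every $\theta$,
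although $D\not\cong Q$.
\end{example}

\subsection{The operator space structure}
For completeness, let us verify that $\pfal(G,\omega)$ is a Banach algebra, in the strong
form of \cite[Thm.\ 1.1 \& Cor.\ 1.2]{leess}.  It is observed there, after the proof, that
these spaces form an interpolation scale.  If we start from that observation, only the
two endpoints have to be checked.

Give $\smat^\infty_d$ its operator space structure as a C*-algebra, $\smat^1_d$ the dual
structure for the pairing $\trace(AB^T)$, and put
$\smat^p_d=[\smat^\infty_d,\smat^1_d]_{1/p}$.  Then $E^p_\pi=d_\pi^{1/p'}\smat^p_{d_\pi}$
satisfies $E^p_\pi=[E^\infty_\pi,E^1_\pi]_{1/p}$, and $\pfal(G,\omega)$ is the operator
space $\ell^1$-direct sum of the spaces $\omega(\pi)E^p_\pi$.  We use the following standard
facts (see \cite{effrosr,pisier}).  The operator projective tensor product $\hat{\otimes}$
linearizes jointly completely contractive bilinear maps, distributes over $\ell^1$-direct
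sums, and satisfies $\smat^1_d\hat{\otimes}\smat^1_{d'}=\smat^1_{dd'}$.  Complex
interpolation commutes with finite $\ell^1$-direct sums.  Finally, a bilinear map which is
jointly completely contractive at both endpoints is so on the interpolated spaces; this is
Calder\'{o}n's bilinear theorem (\cite{calderon}) at each matrix level.

\begin{proposition}\label{prop:ccBa}
For $1\leq p\leq\infty$ and any weight $\omega$, pointwise multiplication extends to a
complete contraction $\pfal(G,\omega)\hat{\otimes}\pfal(G,\omega)\to\pfal(G,\omega)$.
\end{proposition}

\begin{proof}
Fix $\pi,\pi'$ in $\what{G}$ and write $\pi\otimes\pi'=\sum_iU_i\sigma_i(\cdot)U_i^*$, where
$\sigma_i\in\what{G}$ and the $U_i$ are isometries with orthogonal ranges.  Then
$u^\pi_Au^{\pi'}_B=\sum_iu^{\sigma_i}_{U_i^*(A\otimes B)U_i}$.  Since
$\omega(\sigma_i)\leq\omega(\pi)\omega(\pi')$, it suffices to show that
\[
(A,B)\mapsto\bigl(U_i^*(A\otimes B)U_i\bigr)_i:
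E^p_\pi\times E^p_{\pi'}\to\ell^1\text{-}\bigoplus_iE^p_{\sigma_i}
\]
is jointly completely contractive.  For $p=\infty$, the $i$th component has jointly
completely bounded norm at most $d_{\sigma_i}/(d_\pi d_{\pi'})$, and these numbers sum to
$1$.  For $p=1$, the adjoint of the linearization is the $*$-homomorphism
$(W_i)_i\mapsto\sum_i\bar{U}_iW_i\bar{U}_i^*$, which is completely contractive.
Interpolation gives the remaining $p$.
\end{proof}

\section{Summary}

\subsection{The table.}
We list what each of the two proofs of Theorem \ref{theo:main} uses.

\smallskip
\begin{center}
\begin{tabular}{|l|l|l|}
\hline
Step & In \cite{leess} & Here \\ \hline
matching the blocks & all extreme points of the & the orbit of any one \\
 & ball of $\smat^p_d$, in three cases & extreme point \\ \hline
within a block & classification of the & one average and two \\
 & isometries of $\smat^p_d$ & Taylor coefficients \\ \hline
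finding a homeomorphism & Walter's theorem & the characters of $\fC(G)$ \\ \hline
finding the group law & Walter's theorem & Lemma \ref{lem:group} \\ \hline
\end{tabular}
\end{center}

\subsection{A question.}
Symmetry cannot be dropped from Proposition \ref{prop:symmetric}.  On the circle group,
with $\omega(n)=2^{|n|}$ and $\omega'(n)=2^{|n|+n}$, the map $z^n\mapsto2^{-n}z^n$ extends
to an isometric isomorphism which is induced by no homeomorphism.  For $p\not=2$ and
arbitrary weights, does an isometric isomorphism
$\pfal(G,\omega)\cong\pfal(H,\omega')$ nevertheless force $G\cong H$?

\end{document}
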